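\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\title[Supersonic reacting flows with large vorticity and heat release]{Two-dimensional steady supersonic reacting Euler flows with large vorticity and large heat release over a Lipschitz wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global entropy solutions of the two-dimensional steady supersonic exothermically reacting Euler equations over a Lipschitz wall, near shear flows of large total variation. In a layer next to the wall, the velocity, density and fuel profiles may be arbitrary absolutely continuous functions on the two sides of a strong contact discontinuity. If the reaction is slow, the heat release may be anything short of thermal choking. General $BV$ profiles are admitted when a number measuring the singular part of the acoustic impedance is less than $\pi/4$. Both $\pi/4$ and the choking threshold are shown to be sharp. We also justify the quasi-one-dimensional approximation, with a quadratic error, when the width of the layer changes by an amount of order one.
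\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the steady supersonic flow of a burning gas along a wall in the plane. The governing equations are
\begin{equation}\label{euler}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho uB)_x+(\rho vB)_y=q_0D\rho\phi(T)Z,\\
(\rho uZ)_x+(\rho vZ)_y=-D\rho\phi(T)Z.
\end{cases}
\end{equation}
The unknown $U=(u,v,p,\rho,Z)$ consists of the velocity, the pressure, the density and the fuel fraction, and $B=c_pT+\frac12(u^2+v^2)$. The gas is ideal and polytropic, with temperature $T$, entropy $S$ and sound speed $c$, where $c^2=\gamma p/\rho=(\gamma-1)c_pT$. The constant $q_0>0$ is the binding energy. The rate $\phi$ is a positive $C^2$ function of $T>0$, for instance of Arrhenius type, and $D\in(0,1]$ is the Damk\"ohler number.

The gas fills $\Omega=\{x>0,\ y>g(x)\}$, where $g(0)=0$ and $g'\in BV$. We prescribe
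\begin{equation}\label{data}
U(0,y)=U_0(y)\quad(y>0),\qquad v=g'u\quad\text{on }y=g(x),
\end{equation}
with $0\le Z_0\le1$. Throughout, $\|\cdot\|_{BV}=\sup|\cdot|+\TV(\cdot)$.

\begin{definition}
A function $U\in L^\infty\cap BV_{loc}$, with $\rho,u,p$ bounded below by positive constants, is a global entropy solution if it solves \eqref{euler} weakly, satisfies \eqref{data} in the sense of traces, and obeys
$(\rho uS)_x+(\rho vS)_y\ge q_0D\rho\phi(T)Z/T$ in the sense of distributions.
\end{definition}

Xiang, Zhang and Zhao \cite{XZZ} solved this problem (reflected in the $x$-axis) for small $BV$ perturbations of two constant states without fuel. In their theorem the vorticity away from the contact discontinuity is small, and so is the heat release $q_0Z$. We remove both restrictions. Our background is a shear flow:
\begin{enumerate}[(H1)]
\item $\bar U_0=(\bar u_0,0,\bar p_0,\bar\rho_0,\bar Z_0)\in BV(0,\infty)$ is supersonic, $\bar p_0$ is constant, $0\le\bar Z_0\le1$, and $\bar U_0$ is constant for $y\ge L_0$.
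\end{enumerate}
Put $\xi=Dx$, $\tau=1/(\rho u)$ and $f=\phi(T)Z/u$. The \emph{reference flow} $\bar U(\xi,y)$ lets all stream tubes, labelled by their entrance height $y$, burn at one common pressure $\bar p(\xi)$, while the outer tubes keep their width:
\begin{equation}\label{ref}
\bar u_\xi+\bar\tau\bar p_\xi=0,\quad \bar B_\xi=q_0\bar f,\quad \bar Z_\xi=-\bar f,\quad \bar v=0,\qquad \bar\tau_\xi=0\ \text{ for }y\ge L_0,
\end{equation}
with $\bar U(0,\cdot)=\bar U_0$. These are ordinary differential equations. We assume that they do not choke:
\begin{enumerate}[(H1)]\setcounter{enumi}{1}
\item $\bar U$ exists for all $\xi\ge0$ and takes its values in a compact subset $\cK$ of $\{v=0,\ u>c,\ p>0,\ \rho>0\}$.
\end{enumerate}
Let $M=u/c$, and let $I=\gamma pM^2/\sqrt{M^2-1}$ be the acoustic impedance of the reference flow. The measure $\partial_y\log I$ has an absolutely continuous part, a Cantor part $\partial_y^c\log I$, and jumps. Only the last two enter the number
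\[
\cN(\xi)=\frac12\,|\partial_y^c\log I|(\mathbb R_+)+\sum_{\text{jumps}}\arctan\frac{|I_+-I_-|}{I_++I_-}.
\]
\begin{enumerate}[(H1)]\setcounter{enumi}{2}
\item $\sup_{\xi\ge0}\cN(\xi)<\pi/4$.
\end{enumerate}

\begin{remark}\label{rem}
(a) If $\bar U_0$ is absolutely continuous on each side of a single jump, then \textup{(H3)} follows from \textup{(H2)}, however large the jump and the total variation are. Indeed, $\bar U(\xi,y)$ is a Lipschitz function of $\bar U_0(y)$ by Lemma \ref{lem-ref}, and $\arctan r<\pi/4$ for $r<1$.

(b) If the outer gas has no fuel, then $\bar p$, $\bar u$ and $c_p\bar T+q_0\bar Z$ do not depend on $\xi$, and \textup{(H2)} reads
\begin{equation}\label{choke}
\inf_y\big(\bar u_0^2-\bar c_0^2-(\gamma-1)q_0\bar Z_0\big)>0.
\end{equation}
\end{remark}

Set $\iota=0$ if $\bar\tau_\xi\equiv0$, as happens when $\bar Z_0\equiv0$, and $\iota=1$ otherwise. The size of the perturbation is
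\[
\delta=\|g'\|_{BV}+\|U_0-\bar U_0\|_{BV}+\iota D .
\]
Our first result is the following.

\begin{theorem}\label{thm-main}
Assume \textup{(H1)--(H3)}. There are $\delta_0>0$ and $C$, independent of $D$, such that for $\delta\le\delta_0$ problem \eqref{euler}--\eqref{data} has a global entropy solution. Let $Y(x,y)$ be the height of the streamline that enters at height $y$. Then $(x,y)\mapsto(x,Y)$ is bi-Lipschitz, and
\begin{gather}
\|U(x,Y(x,\cdot))-\bar U(Dx,\cdot)\|_{BV}\le C\delta\qquad\text{for all }x\ge0,\label{main}\\
\int_0^\infty\TV\big(p(x,Y(x,\cdot));(0,L_0)\big)\,dx\le C\delta.\label{main2}
\end{gather}
\end{theorem}

The existence theorem of \cite{XZZ} is the case in which $\bar U_0$ takes two values, $\bar Z_0=0$ and $D=1$.

Our second result concerns a layer $0<y<y_*$ in which $\bar U_0$ is constant. Its width is $A(x)=Y(x,y_*)-g(x)$. Let $U_{\rm av}(x)$ be the average of $(\rho,u,p,Z)$ over the cross-section $g(x)<y<g(x)+A(x)$. The quasi-one-dimensional model, in which $v=0$, is
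\begin{equation}\label{q1d}
\begin{aligned}
&(\rho uA)_x=0,&&((\rho u^2+p)A)_x=A'p,\\
&(\rho uBA)_x=q_0DA\rho\phi(T)Z,\qquad&&(\rho uZA)_x=-DA\rho\phi(T)Z.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm-q1d}
In this situation, for the solution of Theorem \ref{thm-main} and small $\delta$, system \eqref{q1d} with initial value $U_{\rm av}(0)$ has a global supersonic solution $U_A$, and
$\sup_{x\ge0}|U_{\rm av}(x)-U_A(x)|\le C\delta^2$.
\end{theorem}

In the corresponding theorem of \cite{XZZ}, $A$ and $U_A$ stay within $O(\delta)$ of constants. Here they may change by an amount of order one.

One would like to drop (H3), so that Theorem \ref{thm-main} covers every $BV$ shear flow. Our third result shows that this is impossible, and that neither threshold can be improved.

\begin{theorem}\label{thm-sharp}
\textup{(i)} Let $0\le r<1$, $m>0$ and $m+\arctan r\ge\pi/4$. There is a profile $\bar U_0$ without fuel, satisfying \textup{(H1)--(H2)}, with the following properties. Its Mach number is nondecreasing, and continuous except at $L_0$, where $(I_+-I_-)/(I_++I_-)=r$. Moreover $\cN=m+\arctan r$. For $U_0=\bar U_0$ and $g(x)=\delta x$, there is no constant $C$ such that weak solutions satisfying \eqref{main} exist for a sequence $\delta\to0$.

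\textup{(ii)} Assume \textup{(H1)}, with no fuel in the outer gas, and let $(\gamma-1)q_0\bar Z_0>\bar u_0^2-\bar c_0^2$ on a set of positive measure. There is $\epsilon>0$ such that, for $\|U_0-\bar U_0\|_\infty\le\epsilon$ and any $D$, no global entropy solution satisfies $u>c$ and $|p-\bar p_0|\le\epsilon$.
\end{theorem}

Part (i) refutes the estimate \eqref{main}, not existence, and it does not say that (H3) is necessary for each individual profile. We do not know whether global solutions with weaker bounds exist for all $BV$ profiles. Uniqueness, and fast reactions with $\iota=1$, are not treated.

The main difficulty is that sound is reflected by the shear and by the wall. If the reflected waves are added in absolute value, as in any weighted Glimm functional, their sum can diverge once half the variation of $\log I$ reaches $\pi/4$. The reflections from the absolutely continuous part must therefore be made to cancel. We use a Glimm scheme in Lagrangian coordinates whose Riemann problems carry small stationary jumps of the slope $v/u$. One part of these jumps accounts for thermal expansion. The other part, with a random correction of negligible mean, cancels the smooth reflections wave by wave. What remains is a term of lower order, which we control by the local energy decay of linear acoustics.

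Global entropy solutions with exothermic reaction were constructed by Chen and Wagner \cite{CW} in one dimension; see Hu \cite{Hu} for stability. Steady flows were treated in \cite{CXZ} near a constant state or a shock, in \cite{CKZ} near a rarefaction wave, and in \cite{XZZ} near a contact discontinuity, following the non-reacting case \cite{CZZ}. Gao, Huang, Kuang, Wang and Xiang \cite{GHKWX} obtained piecewise smooth flows, and a quadratic quasi-one-dimensional estimate, in finite nozzles near two constant states without fuel. Large vorticity is allowed in the subsonic theory \cite{CHWX}. We know of no earlier global result for supersonic entropy solutions with arbitrarily large distributed vorticity.

Several of our tools have predecessors. Conditions like (H3) on large waves appear in Schochet \cite{Sch} and Amadori--Corli \cite{AC}. Beli, Ignat and Zuazua \cite{BIZ} found the sharp threshold for a dispersive estimate of the linear wave equation with $BV$ coefficient. After reflection in the wall it is our $\pi/4$, but it counts the whole variation; their counterexamples are sequences of step functions with rationally independent travel times. The fixed profile of Theorem \ref{thm-sharp}(i) comes from the Wiener--Pitt phenomenon on independent Cantor sets \cite{Ru}. Sources are represented by stationary waves in \cite{Liu,AGG}. Trading a term in the variation estimate for one controlled by energy is the idea of Dafermos's redistribution of damping \cite{Da2}. For the energy decay of a string with $BV$ density, see \cite{CZ}.

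Section \ref{s2} contains the local estimates. Theorems \ref{thm-main}, \ref{thm-q1d} and \ref{thm-sharp} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Local estimates in Lagrangian coordinates}\label{s2}
The constants $C$, $c_0>0$ and those in $O(\cdot)$ depend only on $\bar U_0$, $\phi$ and the gas.

\subsection{The Lagrangian system and the reference flow}
Let $w=v/u$, and let $\psi$ be the stream function: $d\psi=\rho u\,dy-\rho v\,dx$, with $\psi=0$ on the wall. In the quadrant $x,\psi>0$ the problem becomes
\begin{equation}\label{lag}
W(U)_x+H(U)_\psi=Df\mathbf q,\qquad w(x,0)=g'(x),\qquad S_x\ge q_0Df/T,
\end{equation}
where
\[
W=(\tau,v,u+p\tau,B,Z),\qquad H=(-w,p,-pw,0,0),\qquad\mathbf q=(0,0,0,q_0,-1).
\]
For bounded solutions with $\tau$ bounded below, the map $(x,\psi)\mapsto(x,g(x)+\int_0^\psi\tau)$ is bi-Lipschitz, and the two notions of weak or entropy solution are equivalent \cite{Wa}. We regard $U_0$ and $\bar U$ as functions of $\psi$ through $\psi=\int_0^y\rho_0u_0$.

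From now on a state is written $U=(V,P)$, with $V=(w,p)$ and $P=(S,B,Z)$. The unit vectors in $w$ and $p$ are $\mathbf e_w,\mathbf e_p$. The map $U\mapsto W$ is a diffeomorphism on $\{u>c\}$. Besides the triple eigenvalue $0$, the system has two genuinely nonlinear fields. At $w=0$ their speeds are $\pm\lambda$ and their eigenvectors are $\mathbf r_\pm=\pm I^{-1}\mathbf e_w+\mathbf e_p$, where
\begin{equation}\label{chi}
\partial_w\tau=0,\qquad \chi:=-\partial_p\tau=\frac{M^2-1}{\rho^2u^3},\qquad I=u\lambda,\qquad \lambda I\chi=1 .
\end{equation}
Define $\mathbf a(U)=W'(U)^{-1}f\mathbf q$ and $\mathbf b(U)=W'(U)^{-1}(1,0,p,0,0)$. Then $\mathbf a$ is $Z$ times a $C^2$ function. The relation $T\,dS=dB-u\,du-v\,dv-dp/\rho$ shows that the $P$-components of $\mathbf a$ are $(q_0f/T,q_0f,-f)$ and that those of $\mathbf b$ vanish. At $w=0$ we have $\mathbf b=-\chi^{-1}\mathbf e_p$. Equations \eqref{ref} say that
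\begin{equation}\label{ref2}
\bar U_\xi=\mathbf a(\bar U)+\bar\tau_\xi\,\mathbf b(\bar U).
\end{equation}
Fix $\ell>0$ such that $\omega(U):=\phi(T)/u\ge3\ell$ near $\cK$.

\begin{lemma}\label{lem-ref}
We have $\bar Z\le e^{-3\ell\xi}$ and $|\bar U_\xi|+|\bar U_{\xi\xi}|\le Ce^{-\ell\xi}$. If $[\cdot]$ is the difference between any two streamlines, then
\[
|[\bar U]|+e^{\ell\xi}|[\bar U_\xi]|+e^{2\ell\xi}|[\bar Z]|\le C|[\bar U_0]|.
\]
\end{lemma}
\begin{proof}
The first bounds follow from $\bar Z_\xi=-\omega\bar Z$, since $\bar P_\xi$ is given by $\mathbf a(\bar U)$ and $\bar p_\xi$ by $\mathbf a$ at the outer state. The same equations show that $z=|[\bar P]|+e^{2\ell\xi}|[\bar Z]|$ satisfies $z'+|[\bar P_\xi]|\le Ce^{-\ell\xi}z$. Apply Gronwall's lemma.
\end{proof}

We shall often use that $\|\mathcal F(\bar U+\hat U)-\mathcal F(\bar U)\|_{BV}\le C\|\hat U\|_{BV}$ for $\mathcal F\in C^2$ and small $\hat U$.

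\subsection{Riemann problems with an offset}
Acoustic waves moving up are denoted by $\alpha$, and those moving down by $\beta$. The strength of a wave is the pressure above it minus the pressure below it. The wave curves are of class $C^{2,1}$. Across these waves $B$ and $Z$ are constant, and $S$ changes only at shocks, where it increases downstream by a cubic amount \cite{Da}. For two waves of the same family, put $q(a,b)=0$ if both are rarefactions and $q(a,b)=|a||b|$ otherwise.

Given a lower state $U_-$, an upper state $U_+$ and a number $J$, the \emph{Riemann problem with offset $J$} asks for a $\beta$-wave, a stationary jump $d=(J,0,d^P)$ and an $\alpha$-wave that join $U_-$ to $U_+$. For $J=0$ it is the usual Riemann problem. Let $\bar U_\pm\in\cK$ have equal pressures, and put $\bar d=\bar U_+-\bar U_-$ and $r=(I_+-I_-)/(I_++I_-)$.

\begin{lemma}\label{lem-rp}
If $|U_\pm-\bar U_\pm|+|J|$ is small, there is a unique solution with small $\alpha,\beta$, and
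\[
(\alpha,\beta)=\mathsf L(U_-,U_+,J)\,(V_+-V_--J\mathbf e_w).
\]
The matrix $\mathsf L$ is Lipschitz. At $(\bar U_-,\bar U_+,0)$ it is the inverse of $(\alpha,\beta)\mapsto\alpha\mathbf r_+(\bar U_+)+\beta\mathbf r_-(\bar U_-)$. At a wall of small slope $g'$ the solution is one wave $\alpha=\mathsf l(U_+,g')(w_+-g')$, where $\mathsf l$ is Lipschitz and $\mathsf l(\bar U_+,0)=I_+$.
\end{lemma}
\begin{proof}
Follow the wave curves from $U_-$ and from $U_+$. The requirements on the jumps of $w$ and $p$ are two equations for $(\alpha,\beta)$. Their Jacobian at the base point is the stated map, whose determinant is $1/I_++1/I_->0$. The implicit function theorem applies uniformly on $\cK\times\cK$. The solution vanishes when $V_+-V_-=J\mathbf e_w$, which gives the factorization. The wall is treated in the same way.
\end{proof}

\begin{lemma}\label{lem-int}
Consider waves $\alpha',\beta,d,\alpha$, listed from below, with all states within a small distance $\epsilon$ of $\bar U_-$ below $d$ and of $\bar U_+$ above $d$. The Riemann problem between the extreme states, with the same offset, has the solution
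\[
(\alpha^*,\beta^*,d^*)=\big(\alpha+(1+r)\alpha',\ \beta-r\alpha',\ d\big)+O\big(\Delta+(|d-\bar d|+\epsilon|\bar d|)|\alpha'|\big),
\]
where $\Delta=|\alpha'||\beta|+q(\alpha',\alpha)$. For waves $\beta,d,\alpha,\beta'$ the main term is $(\alpha+r\beta',\beta+(1-r)\beta',d)$, with the symmetric error. At the wall, waves $\alpha,\beta'$ produce $\alpha^*=\alpha-\beta'+O(\epsilon|\beta'|)$.
\end{lemma}
\begin{proof}
Let $z=(\alpha',\beta,\alpha,U_-)$ and $\bar z=(0,0,0,\bar U_-)$. The difference $(\alpha^*,\beta^*,d^*)-(\alpha,\beta,d)$ is a $C^{2,1}$ function of $(z,d)$ that vanishes for $\alpha'=0$. So it equals $\alpha'\Gamma(z,d)$ with $\Gamma\in C^{1,1}$. The linear solver of Lemma \ref{lem-rp}, applied to $\mathbf r_+(\bar U_-)$, gives $\Gamma(\bar z,\bar d)=(1+r,-r,0)$. Also $\Gamma(z,d)-\Gamma(z,\bar d)=O(|d-\bar d|)$.

If $|\bar d|$ exceeds a fixed small constant, then $\Gamma(z,\bar d)-\Gamma(\bar z,\bar d)=O(\epsilon)=O(\epsilon|\bar d|)$. Otherwise the segment $[0,\bar d]$ is admissible, and
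\[
\Gamma(z,\bar d)-\Gamma(\bar z,\bar d)=\Gamma(z,0)-\Gamma(\bar z,0)+O(\epsilon|\bar d|).
\]
Glimm's interaction estimate for weak waves \cite{Gl,Da} states that $\alpha'(\Gamma(z,0)-\Gamma(\bar z,0))=O(\Delta)$. This proves the first claim, and the second is symmetric. At the wall, $\alpha^*-\alpha$ vanishes for $\beta'=0$, and its derivative in $\beta'$ is $-1+O(\epsilon)$.
\end{proof}

\section{Global entropy solutions}\label{s3}
If $\delta=0$, the reference flow is a solution. So let $\delta>0$.

\subsection{The scheme}
Fix $L$ such that $y\ge L_0$ whenever $\psi\ge L-1$. Let $h$ and $s\le\delta$ be the mesh sizes in $x$ and $\psi$. The ratio $s/h$ is a fixed constant, larger than twice the modulus of every characteristic speed near $\cK$. For $j\ge0$, cell $j$ is $(js,(j+1)s)$ and interface $j$ is $\psi=js$.

At step $n$, a subscript $j$ on $\bar U,\bar\tau_\xi,I,\chi,\lambda,\mu$ denotes the reference value at $(\xi,\psi)=(Dnh,js+)$; the function $\mu$ is chosen below. We omit the index $n$ when possible and write $[X]_j=X_j-X_{j-1}$. Put $\nu_0=1$ and
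\[
r_j=\frac{[I]_j}{I_j+I_{j-1}},\quad k_j=s\chi_j\mu_j,\quad \nu_j=s\mathbf 1_{\{js\le L+1\}}+\TV\big(\bar U_0;((j-1)s,js]\big).
\]
Then $\sum\nu_j\le C$, and $|r_j|+|[\bar U]_j|\le C\nu_j$ by Lemma \ref{lem-ref}.

\begin{lemma}\label{lem-angle}
There are $\eta>0$ and a smooth function $\mu(\xi,y)$, vanishing for $y\ge L_0$ and independent of $\xi$ for large $\xi$, such that for small $\delta$ and all $n,j$,
\[
\vartheta_j:=\frac\pi4+\eta+\sum_{i=1}^j\big(\arctan|r_i-k_i|+\eta\nu_i\big)\le\frac\pi2-\eta .
\]
Moreover $|k_j|\le C\nu_j$ and $|[k]_j|\le Cs\nu_j$.
\end{lemma}
\begin{proof}
Let $\mathsf k(\xi,y)\,dy$ be the absolutely continuous part of $\frac12\partial_y\log I$. By Lemma \ref{lem-ref}, the map $\xi\mapsto\mathsf k/(\chi\bar\rho_0\bar u_0)$ is continuous from $[0,\infty]$ to $L^1(0,L_0)$. A finite partition of unity in $\xi$ gives a function $\mu$ as stated with $\|\mathsf k-\chi\mu\bar\rho_0\bar u_0\|_{L^1}\le\eta$ for all $\xi$.

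Split $\frac12[\log I]_j=a_j+b_j$ into its singular and absolutely continuous contributions. Since $d\psi=\rho_0u_0\,dy$, we have $\sum|b_j-k_j|\le2\eta$ for small $\delta$ and $s$. As $r_j=\tanh(a_j+b_j)$,
\[
|r_j-k_j|\le\tanh|a_j|+|b_j-k_j|+|k_j|(|a_j|+|k_j|).
\]
The last terms add up to $O(s)$. The function $a\mapsto\arctan\tanh a$ is concave on $[0,\infty)$, hence subadditive, and it is at most $a$. Therefore $\sum\arctan|r_j-k_j|\le\cN+3\eta$. By (H3) it suffices to take $\eta$ small. The last two bounds follow from Lemma \ref{lem-ref}.
\end{proof}

Let $\theta_0,\theta_1,\dots$ be independent and uniformly distributed in $(0,1)$. Let $\E_n$ be the expectation in $\theta_n$, the earlier variables being fixed. Start from $U_j^0=U_0(js+)$. Given $U_j=U_j^n$, put $\hat U_j=U_j-\bar U_j$ and
\begin{equation}\label{off}
\begin{aligned}
&\bar w_j=g'(nh+)+D\sum_{i<j}s\,\bar\tau_{\xi,i},&&\tilde w_j=w_j-\bar w_j,\\
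&\sigma_j=D\bar\tau_{\xi,j}-\chi_j\mu_j\tilde w_j,\qquad&&J_j=s\sigma_{j-1}.
\end{aligned}
\end{equation}
Here $\bar w$ is the slope of the streamlines that the wall and the thermal expansion would produce by themselves. Note that $|\bar w|\le C\delta$.

\emph{Step 1.} At each interface $j\ge1$, solve the Riemann problem $(U_{j-1},U_j)$ with offset $J_j$. Call its waves $\beta_j,d_j,\alpha_j$, and put $\hat d_j=d_j^P-[\bar P]_j$. At the wall use the slope $g'(nh+)$; this gives $\alpha_0$, and $\beta_0=\hat d_0=0$.

\emph{Step 2.} Let $U_j^*$ be the value of this solution at $x=(n+1)h$, $\psi=(j+\theta_n)s$. Let $\alpha_j'$ and $\beta_{j+1}'$ be the parts of $\alpha_j$ and $\beta_{j+1}$ that have passed this point. Either all $\alpha'_j$ or all $\beta'_j$ vanish. The waves that arrive at interface $j$ have total strength
\[
\Phi_j=|\alpha_{j-1}'|+|\beta_{j+1}'|\qquad(\alpha'_{-1}=0).
\]

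\emph{Step 3.} Define
\begin{align}
\hat U_j^{n+1}&=U_j^*-\bar U_j+h\mu_j\tilde w_j\mathbf e_p+hE_j+\Xi_j,\label{upd}\\
E_j&=D\big(\mathbf a(U_j)-\mathbf a(\bar U_j)\big)+\sigma_j\big(\mathbf b(U_j)-\mathbf b(\bar U_j)\big),\nonumber\\
\Xi_j&=-\frac{k_j}{I_j}\beta_{j+1}'\mathbf e_w-\sum_{i>j}\Big(k_{i-1}\alpha_{i-1}'-k_i\beta_{i+1}'-\E_n\big(k_i\alpha_i'-k_{i-1}\beta_i'\big)\Big)\mathbf e_p.\nonumber
\end{align}
By \eqref{ref2} and $\mathbf e_p=-\chi\mathbf b(\bar U)$, this means
\begin{equation}\label{upd2}
U_j^{n+1}=U_j^*+h\big(D\mathbf a(U_j)+\sigma_j\mathbf b(U_j)\big)+\Xi_j+O(h^2).
\end{equation}
The term $\sigma\mathbf b$ compensates the offsets. The correction $\Xi$ vanishes for $js\ge L-1$. Its mean is negligible, because the expectation of the sum telescopes:
\begin{equation}\label{mean}
\E_n\Xi_j=O\big(s(|\alpha_j|+|\beta_{j+1}|)\big).
\end{equation}

\subsection{Estimates for one step}
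Put $\cV_n=\sum_{js\le L}(|\alpha_j|+|\beta_j|)$ and $\kappa_n=hDe^{-\ell Dnh}$, so that $\sum\kappa_n\le C$. The quantity to be bounded is
\begin{align*}
F_n=\delta&+\max_{m\le n}\big(\|\hat U^m\|_{BV}+e^{\ell Dmh}\|\hat Z^m\|_{BV}\big)\\
&+\sum_{m<n}h\cV_m+\sup_j\sum_{m<n}\Phi_j^m+\sum_j\max_{m\le n}|\hat d_j^m| .
\end{align*}
By Lemma \ref{lem-rp}, $F_0\le C\delta$ and the total strength of the acoustic waves is $O(F_n)$. Fix a small $\delta_1$, depending only on the background. If $F_n\le\delta_1$, the next step is defined, and $F_{n+1}\le CF_n$ directly from the construction. We also put
\begin{align*}
\varpi_n&=|g'((n+1)h+)-g'(nh+)|+\iota D\kappa_n+(\kappa_n+h\cV_n)F_n,\\
G_n&=\delta+F_n^2+\sum_{m<n}\kappa_mF_m,\qquad \Theta_n=\sum_{m<n}h\|\tilde w^m\|_{L^1(0,L)}.
\end{align*}
Thus $\sum_{m<n}\varpi_m\le CG_n\le CF_n$. Finally, let $\Delta_n$ be the sum over all interfaces of the quantities $\Delta$ of Lemma \ref{lem-int} produced by Step 2.

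\begin{proposition}\label{prop-step}
Let $F=F_n\le\delta_1$. Then, for $j\ge1$,
\begin{equation}\label{waves}
\begin{aligned}
\alpha_j^{n+1}&=\alpha_j-\alpha_j'+(1+r_j)\alpha_{j-1}'+(r_j-k_j)\beta_{j+1}'+\varepsilon_j^+,\\
\beta_j^{n+1}&=\beta_j-\beta_j'+(1-r_j)\beta_{j+1}'-(r_j-k_{j-1})\alpha_{j-1}'+\varepsilon_j^-,
\end{aligned}
\end{equation}
and $\alpha_0^{n+1}=\alpha_0-\alpha_0'-\beta_1'+\varepsilon_0^+$. There are numbers $\varrho_j\ge0$ such that
\begin{gather*}
|\varepsilon_j^\pm|\le\varrho_j+Chs|\tilde w_{j-1}|\mathbf 1_{\{0<js\le L\}},\qquad|\hat d_j^{n+1}-\hat d_j|\le\varrho_j,\\
\sum_j\varrho_j\le C\Big(\varpi_n+\Delta_n+\sum_j(F\nu_j+|\hat d_j|)\Phi_j\Big).
\end{gather*}
\end{proposition}
\begin{proof}
From \eqref{off} and Lemma \ref{lem-rp}, $\tilde w_0=O(|\alpha_0|)$ and
\begin{equation}\label{wt}
[\tilde w]_j=\frac{\alpha_j}{I_j}-\frac{\beta_j}{I_{j-1}}-k_{j-1}\tilde w_{j-1}+O\big(F(|\alpha_j|+|\beta_j|)\big).
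\end{equation}
The discrete Gronwall lemma gives the first of the bounds
\begin{equation}\label{basic}
\|\tilde w\|_{BV(0,L)}\le C\cV_n,\qquad\|hE\|_{BV}\le C\varpi_n,\qquad|U_j^{n+1}-U_j^*|\le C(\kappa_n+h\cV_n).
\end{equation}
The other two follow, since $\|\sigma\|_{BV}\le C(De^{-\ell\xi}+\cV_n)$ and $\|\mathbf a(U)-\mathbf a(\bar U)\|_{BV}\le Ce^{-\ell\xi}F$. For the latter we use the factor $Z$ in $\mathbf a$ and the decay of $\bar Z$ and $\hat Z$.

Consider first the Riemann problems $(U_{j-1}^*,U_j^*)$ with the old offsets. We have $|J_j|\le CF\nu_j$. So Lemma \ref{lem-int} shows that their waves $\alpha_j^*,\beta_j^*,\hat d_j^*$ satisfy the assertion, with $k=0$ in \eqref{waves}.

It remains to find the effect of Step 3 on $\mathbf v_j=[V]_j-J_j\mathbf e_w$. By \eqref{upd},
\[
\mathbf v_j^{n+1}-\mathbf v_j^*=h[\mu\tilde w]_j\mathbf e_p+h[E^V]_j+[\Xi]_j-(J_j^{n+1}-J_j)\mathbf e_w,
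\]
where $E^V$ is the $V$-part of $E$. Write $X_j\approx X_j'$ if $\sum_j|X_j-X_j'|\le C\varpi_n$, and recall that $s\le F$. Then $h[E^V]_j\approx0$. Sampling changes $w_j$ by $-(\alpha_j'+\beta_{j+1}')(1+O(F))/I_j$. The other changes in $J_j$ come from $g'$, from the reference flow, and from $hE+\Xi$; they are all $\approx0$. Hence
\[
J_j^{n+1}-J_j\approx\frac{k_{j-1}}{I_{j-1}}(\alpha_{j-1}'+\beta_j').
\]
A wave passes the sampling point with probability $h/s$ times the modulus of its speed. So
\[
\E_n\alpha_j'=\frac hs\lambda_j\alpha_j(1+O(F)),\qquad\E_n\beta_j'=\frac hs\lambda_{j-1}\beta_j(1+O(F)).
\]
Since $\lambda\chi=1/I$ and $\mu$ is Lipschitz, \eqref{wt} gives
\[
h[\mu\tilde w]_j\approx\E_n\big(k_j\alpha_j'-k_{j-1}\beta_j'\big)+O(hs|\tilde w_{j-1}|),
\]
where the last term is absent for $js>L$. The expectation cancels against the one in $[\Xi]_j$, and so does the term $\beta_j'$ in $J_j^{n+1}-J_j$. We are left with
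\[
\mathbf v_j^{n+1}-\mathbf v_j^*\approx k_{j-1}\alpha_{j-1}'\,\mathbf r_-(\bar U_{j-1})-k_j\beta_{j+1}'\,\mathbf r_+(\bar U_j)+O(hs|\tilde w_{j-1}|).
\]
Apply Lemma \ref{lem-rp}. The matrix $\mathsf L$ is within $O(F)$ of the linear solver, which turns the two main terms into the terms containing $k$ in \eqref{waves}. In Step 3, $\mathsf L$ changes by $O(\kappa_n+h\cV_n+|J_j^{n+1}-J_j|)$. This change multiplies $\mathbf v_j^*$, and $\sum|\mathbf v_j^*|\le CF$, so its contribution is $\approx0$. At the wall, Step 3 changes $w_0-g'$ by $O(\varpi_n+s|\beta_1'|)$, which is an admissible error.

Finally, $\hat d_j$ is $[\hat P]_j$ minus the jumps of $P$ across $\alpha_j$ and $\beta_j$, which are cubic. Step 3 changes $[\hat P]_j$ by the $P$-part of $h[E]_j$. It changes the cubic terms by $O(F)$ times the change of the waves, plus $O((\kappa_n+h\cV_n)(|\alpha_j^*|+|\beta_j^*|))$. All these are $\approx0$.
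\end{proof}

\subsection{The Glimm-type functional}
Let $X_m=s\sum_{js\le L}(|\alpha_j'|+|\beta_j'|)$ at step $m$, and define the martingale $\mathcal M_n=\sum_{m<n}(X_m-\E_mX_m)$. Write $\operatorname{Var}$ for the total variation with respect to $m\in\{0,\dots,n\}$.

\begin{proposition}\label{prop-glob}
If $F_{n-1}\le\delta_1$, then
\begin{equation}\label{Fn}
F_n\le C\big(G_n+\Theta_n+|\mathcal M_n|\big).
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{var}
\operatorname{Var}\hat V_j\le CF_n,\qquad\operatorname{Var}\hat P_j\le CG_n,\qquad\operatorname{Var}(\hat p_j-I_jw_j)\le CG_n\ \text{ if }js\ge L.
\end{equation}
\end{proposition}
\begin{proof}
All sums over $m$ run over $m<n$.

\emph{1. Quadratic terms.} By the definition of $F_n$,
\[
\sum_m\sum_j(F_m\nu_j+|\hat d_j^m|)\Phi_j^m\le CF_n^2.
\]
Let $\Pi_m$ be the $\ell^1$ distance between the new waves and the transported waves $\alpha_j-\alpha_j'+\alpha_{j-1}'$ $(j\ge0)$ and $\beta_j-\beta_j'+\beta_{j+1}'$ $(j\ge1)$. Proposition \ref{prop-step} gives
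\begin{equation}\label{prod}
\Pi_m\le C\sum_j(\nu_j\Phi_j+\varrho_j)+Ch\|\tilde w\|_{L^1(0,L)}.
\end{equation}
With \eqref{basic}, it follows that $\sum\Pi_m\le C(F_n+\sum\Delta_m)$. Glimm's potential
\[
Q=\sum_{i<j}\big(|\alpha_i||\beta_j|+q(\alpha_i,\alpha_j)+q(\beta_i,\beta_j)\big)
\]
decreases by at least $\Delta_m$ under pure transport, because $q$ is sublinear in each variable and only rarefactions are split. Hence $Q_{m+1}\le Q_m-\Delta_m+CF_n\Pi_m$. Summing and using that $\delta_1$ is small, we find $\sum\Delta_m\le CF_n^2$. Therefore
\begin{equation}\label{rho}
\sum_m\sum_j\varrho_j^m\le CG_n .
\end{equation}

\emph{2. Reflections.} With the angles of Lemma \ref{lem-angle}, put
\[
K_j^+=\frac{\cos\vartheta_j}{\sqrt{I_j}},\qquad K_j^-=\frac{\sin\vartheta_j}{\sqrt{I_j}},\qquad \mathcal L=\sum_{j\ge0}K_j^+|\alpha_j|+\sum_{j\ge1}K_{j-1}^-|\beta_j|.
\]
The weights lie between two positive constants. By Lemma \ref{lem-ref} they change by $O(\kappa_m)$ in step $m$. Let $t_j=\tan(\vartheta_j-\vartheta_{j-1})$, so that $t_j\ge|r_j-k_j|+\eta\nu_j$. The addition formulas give
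\[
\cos\vartheta_{j-1}\ge\cos\vartheta_j+t_j\sin\vartheta_{j-1},\qquad\sin\vartheta_j\ge\sin\vartheta_{j-1}+t_j\cos\vartheta_j .
\]
Also $1+r_j\le\sqrt{I_j/I_{j-1}}$, $1-r_j\le\sqrt{I_{j-1}/I_j}$ and $|[k]_j|\le Cs\nu_j$. For small $s$ it follows that
\begin{align*}
K_{j-1}^+&\ge(1+r_j)K_j^++|r_j-k_{j-1}|K_{j-1}^-+c_0\nu_j,\\
K_j^-&\ge(1-r_j)K_{j-1}^-+|r_j-k_j|K_j^++c_0\nu_j .
\end{align*}
At the wall, $K_0^-\ge K_0^++c_0$ because $\vartheta_0>\pi/4$. So \eqref{waves} yields
\[
\mathcal L_{m+1}\le\mathcal L_m-c_0\sum_j\nu_j\Phi_j+C\sum_j(|\varepsilon_j^+|+|\varepsilon_j^-|)+C\kappa_mF_m .
\]
Summing, and using \eqref{prod} and \eqref{rho}, we obtain
\begin{equation}\label{flux}
\sum_m\sum_j\nu_j\Phi_j^m+\sum_m\Pi_m\le C(G_n+\Theta_n).
\end{equation}

\emph{3. The terms of $F_n$.} The total strength of the acoustic waves at any step is at most the initial strength plus $\sum\Pi_m$. The same bound holds for the total strength that crosses any one cell, as one sees by summing $|\alpha_i|$ over $i\le j$ and $|\beta_i|$ over $i>j$. So both are $O(G_n+\Theta_n)$. By \eqref{rho}, $\sum_j\max_m|\hat d_j^m|\le CG_n$. Since $h\cV_m\le C\E_mX_m$ and $X_m\le\sum_j\nu_j\Phi_j$, \eqref{flux} bounds $\sum h\cV_m$ by the right side of \eqref{Fn}.

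The variation of $\hat U$ is controlled by the acoustic waves, the $\hat d_j$, and $\sum|J_j|\le C(\delta+\cV)$. Its limit as $j\to\infty$ changes only through $hE$, so it is $O(G_n)$. For the fuel, \eqref{upd} reads
\[
\hat Z^{m+1}=(1-hD\omega(U))\hat Z-hD\big(\omega(U)-\omega(\bar U)\big)\bar Z .
\]
Use the norm $\|\cdot\|=\Lambda\sup|\cdot|+\TV$ with a large constant $\Lambda$. Since $\omega\ge3\ell$ and $\TV\omega(U)\le C$, multiplication by $1-hD\omega(U)$ has norm at most $1-2\ell hD$. As $\|\bar Z\|\le Ce^{-2\ell\xi}$, the quantity $e^{\ell Dmh}\|\hat Z^m\|$ increases by at most $C\kappa_mF_m$ in step $m$. This proves \eqref{Fn}.

\emph{4. Variation along streamlines.} In one step $\hat V_j$ changes by $O(\Phi_j+\Phi_{j+1}+h\cV+\varpi)$, and $\hat P_j$ by $O(F(\Phi_j+\Phi_{j+1})+\varpi)$. This gives the first two bounds in \eqref{var}. Let $js\ge L$. The interfaces above cell $j$ have $r=k=0$, and their errors contain no term in $\tilde w$. By \eqref{waves} and \eqref{rho}, $\sum_m|\beta_{j+1}'|\le CG_n$. The linear form $p-I_jw$ vanishes on $\mathbf r_+(\bar U_j)$, and $\mu_j=0$, $\Xi_j=0$. So $\hat p_j-I_jw_j$ changes in one step by $O(|\beta_{j+1}'|+F|\alpha_j'|+\varpi)$. This gives the last bound.
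\end{proof}

\subsection{Convergence}\label{conv}
Let $K$ be a large constant, to be chosen later, and assume $K\delta\le\delta_1$. Stop the scheme at the first $n$ with $F_n>K\delta$, and put $X^h=nh$; if there is no such $n$, put $X^h=\infty$. Let $U^h$ be the step function with values $U_j^n$. Let $F^h(x)=F_{[x/h]}$, continued as a constant beyond $X^h$.

Take a countable dense set of test functions $\varphi\in C_c^1(\mathbb R^2)$. Consider $\mathcal M_n$ and the martingales
\[
\sum_{m<n}\sum_js\,\varphi(mh,js)\big(W(U_j^{m+1})-\E_mW(U_j^{m+1})\big),
\]
all stopped at $X^h$. Their increments are $O(h)$. By Doob's inequality, their maxima over $nh\le X$ have second moment $O(Xh)$. So along $h=2^{-i}$ they all tend to zero locally uniformly, almost surely. Fix a sequence $(\theta_n)$ for which this holds.

The functions $U^h(x,\cdot)$ are bounded in $BV$, and they change by $O(h)$ in $L^1_{loc}$ in each step. By Helly's theorem, along a subsequence,
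\[
X^h\to X_*\in[0,\infty],\qquad F^h\to F\ \text{ pointwise},\qquad U^h\to U\ \text{ in }L^1_{loc}\text{ for }x<X_* .
\]

\begin{lemma}\label{lem-cons}
The limit $U$ satisfies \eqref{lag} and the initial condition for $0<x<X_*$.
\end{lemma}
\begin{proof}
Let $H_j^\pm$ be the fluxes just above and just below interface $j$ in Step 1, and $p_j^\circ$ the pressure there. Conservation in cell $j$ gives
\[
s\,\E_n\big(W(U_j^*)-W(U_j)\big)=-h(H_{j+1}^--H_j^+),\qquad H_{j+1}^-=H_{j+1}^++s\sigma_j(1,0,p_{j+1}^\circ,0,0).
\]
By \eqref{upd2}, \eqref{mean} and the definition of $\mathbf a,\mathbf b$, the terms in $\sigma_j$ cancel to leading order:
\[
s\,\E_n\big(W(U_j^{n+1})-W(U_j)\big)=-h(H_{j+1}^+-H_j^+)+hsDf(U_j)\mathbf q+O\big(h^2(h+|\alpha_j|+|\beta_{j+1}|)\big).
\]
Multiply by $\varphi(nh,js)$ and sum by parts. The errors add up to $O(h)$, the martingale tends to zero, and $H_j^+=H(U_j)+O(|\alpha_j|)$. This gives the weak form with the initial data. The first component of $H_0^+$ is $-g'(nh+)$, which gives the boundary condition. Finally, shocks raise the entropy, so \eqref{upd2} gives $S_j^{n+1}\ge S_j+hq_0Df/T-Ch^2$. The entropy inequality follows.
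\end{proof}

\subsection{Decay of sound in the layer}
For the limit solution put $\hat U=U-\bar U(Dx,\cdot)$, $\bar w=g'+D\int_0^\psi\bar\tau_\xi$, $\tilde w=w-\bar w$, and
\[
G(X)=\delta+F(X)^2+\int_0^XDe^{-\ell Dx}F(x)\,dx .
\]

\begin{proposition}\label{prop-decay}
For finite $X\le X_*$ and $0<\epsilon<1$,
\[
\int_0^X\|\tilde w(x,\cdot)\|_{L^1(0,L)}\,dx\le C\epsilon F(X)+C\epsilon^{-2}G(X).
\]
\end{proposition}
\begin{proof}
Write $F,G$ for $F(X),G(X)$. By lower semicontinuity, \eqref{var} holds for the variations in $x\in(0,X)$ on almost every streamline. The first two equations of \eqref{lag} then show that $V$ is Lipschitz in $\psi$ with values in $L^1(0,X)$. So the bounds on $V$ hold on every streamline. In particular
\[
\zeta(x)=\hat p(x,L)-I(Dx,L)\,\tilde w(x,L)
\]
satisfies $\|\zeta\|_{BV(0,X)}\le CG$. Put $\tilde p=\hat p-\zeta$ and $\tilde V=(\tilde w,\tilde p)$. Then $\tilde w=0$ at $\psi=0$ and $\tilde p=I\tilde w$ at $\psi=L$. In this proof, norms in $\psi$ are taken on $(0,L)$. The offsets do not affect $p$, so $\osc_{(0,L)}p\le C\cV$ in the scheme. Together with \eqref{basic}, this gives
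\begin{equation}\label{sup}
\|\tilde V(x)\|_\infty\le CF(x),\qquad\int_0^X\|\tilde V(x)\|_\infty\,dx\le CF .
\end{equation}

With $\chi$ evaluated on the reference flow, the first two equations of \eqref{lag} become
\begin{align*}
(\bar u\tilde w)_x+\tilde p_\psi&=\partial_xR_1,&R_1&=-\bar u\bar w-(u-\bar u)w,\\
(\chi\tilde p)_x+\tilde w_\psi&=\partial_xR_2,&R_2&=(\tau-\bar\tau+\chi\hat p)-\chi\zeta .
\end{align*}
Regard $\tau-\bar\tau+\chi\hat p$ as a function of $(\bar U,\hat V,\hat P)$. By \eqref{chi}, its derivatives in $\bar U$ and $\hat V$ are $O(F(x))$, and its derivative in $\hat P$ is bounded. Also $\bar w$ has variation $O(\delta)$ in $x$. Hence \eqref{var} shows that $R_1,R_2$ have variation $O(G)$ on almost every streamline. Extend $\tilde V$ by zero to $x<0$, and the coefficients by their values at $x=0$. This adds to the right sides a measure of mass $O(G)$ on $x=0$.

Let $(\mathsf w,\mathsf p)$ be the convolution of $\tilde V$ in $x$ with a standard mollifier supported in $(0,\epsilon)$. The commutators with $\bar u,\chi,I$ are $O(De^{-\ell Dx}F(x))$, uniformly in $\epsilon$. So
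\[
\bar u\mathsf w_x+\mathsf p_\psi=\mathsf f_1,\quad\chi\mathsf p_x+\mathsf w_\psi=\mathsf f_2,\quad\mathsf w(x,0)=0,\quad(\mathsf p-I\mathsf w)(x,L)=\mathsf f_3,
\]
where $\mathsf f=\|\mathsf f_1\|_{L^1}+\|\mathsf f_2\|_{L^1}+|\mathsf f_3|+De^{-\ell Dx}F(x)$ satisfies $\int_0^X\mathsf f\le CG$.

Let $\mathsf m(\psi)=\psi\exp(C\TV(\bar U_0;[0,\psi]))$. By Lemma \ref{lem-ref}, for large $C$ the measures $d(\mathsf m\bar u)$ and $d(\mathsf m\chi)$ are at least $c_0\,d\psi$, for every $x$. For a large constant $\Lambda$, the functional
\[
\mathcal E(x)=\int_0^L\Big(\frac\Lambda2(\bar u\mathsf w^2+\chi\mathsf p^2)-\mathsf m\bar u\chi\,\mathsf w\mathsf p\Big)d\psi
\]
is equivalent to $\|(\mathsf w,\mathsf p)\|_{L^2}^2$. Integration by parts gives
\begin{align*}
\mathcal E'={}&\Big(-\Lambda\mathsf w\mathsf p+\frac{\mathsf m}2(\chi\mathsf p^2+\bar u\mathsf w^2)\Big)\Big|_{\psi=L}\\
&-\frac12\int_0^L\big(\mathsf p^2\,d(\mathsf m\chi)+\mathsf w^2\,d(\mathsf m\bar u)\big)+O\big(\|(\mathsf w,\mathsf p)\|_\infty\mathsf f\big).
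\end{align*}
By the condition at $\psi=L$, and for large $\Lambda$, we conclude that $\mathcal E'\le-c_0\mathcal E+C\|(\mathsf w,\mathsf p)\|_\infty\mathsf f$. Also $\mathcal E(0)=0$.

On the interval $(i,i+1)\cap(0,X)$, let $a_i$ be the supremum of $\|(\mathsf w,\mathsf p)\|_\infty$ and $b_i$ the integral of $\mathsf f$. Then $\sum b_i\le CG$, and $\sum a_i\le CF/\epsilon$ by \eqref{sup}. Since $\mathcal E(x)\le C\sum_{i\le x}e^{-c_0(x-i)}a_ib_i$,
\[
\int_0^X\sqrt{\mathcal E}\,dx\le C\sum_i\sqrt{a_ib_i}\le C\sqrt{FG/\epsilon}\le C\epsilon F+C\epsilon^{-2}G .
\]
Finally $\|\tilde w-\mathsf w\|_{L^1((0,X)\times(0,L))}\le C\epsilon F$, by \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $h\to0$ in \eqref{Fn} and apply Proposition \ref{prop-decay} on $(0,\min(X,X_*))$. For every $X\ge0$ we get
\[
F(X)\le C\epsilon F(X)+C\epsilon^{-2}\Big(\delta+F(X)^2+\int_0^XDe^{-\ell Dx}F(x)\,dx\Big),
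\]
with $C$ independent of $K$. Fix $\epsilon$ so that the first term on the right can be absorbed. Since $F\le CK\delta$, the quadratic term can be absorbed too, provided $K\delta$ is below a fixed constant. Gronwall's lemma then gives $F\le C_1\delta$, with $C_1$ independent of $K$ and $D$.

Choose $K=2C_1$, and then $\delta_0$. If $X_*$ were finite, we would have $F(X)\ge K\delta$ for $X>X_*$, a contradiction. Hence $X_*=\infty$, and $U$ is a global entropy solution by Lemma \ref{lem-cons}. The bound on $F$ gives
\begin{equation}\label{final}
\|\hat U\|_{BV}+e^{\ell Dx}\|\hat Z\|_{BV}\le C\delta,\qquad\int_0^\infty\big(\|\tilde w\|_{L^\infty(0,L)}+\TV(p;(0,L))\big)dx\le C\delta .
\end{equation}
The equation $Z_x=-D\omega Z$ shows that $0\le Z\le1$. Returning to Eulerian coordinates, with $Y=g+\int_0^\psi\tau$, we obtain \eqref{main} and \eqref{main2}.
\end{proof}

\section{The error of the quasi-one-dimensional model}\label{s4}
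\begin{proof}[Proof of Theorem \ref{thm-q1d}]
We may assume $y_*\le L_0$. Let the layer be $0<\psi<\psi_*$, and let $\langle\cdot\rangle$ be the average over this interval. Then $A=\psi_*\langle\tau\rangle$ and
\[
A'=w(x,\psi_*)-g'=\tilde w(x,\psi_*)+D\int_0^{\psi_*}\bar\tau_\xi\,d\psi .
\]
By \eqref{final} and Lemma \ref{lem-ref}, $\int_0^\infty|A'|\,dx\le C$.

Put $\mathbf W=\langle(\tau,u+p\tau,B,Z)\rangle$. We identify such a vector with the supersonic state that has these values and $v=0$. In the layer $\bar U$ does not depend on $\psi$. So \eqref{final} gives $\osc U+|w|\le C\delta$ and $\osc Z\le C\delta e^{-\ell\xi}$ there. By Taylor's formula, $\langle\mathcal F(U)\rangle=\mathcal F(\mathbf W)+O(\delta^2)$ for every $C^2$ function $\mathcal F$ that is even in $w$. Cross-sectional averages have the form $\langle\tau\mathcal F\rangle/\langle\tau\rangle$. Hence $U_{\rm av}$ is within $O(\delta^2)$ of the state $\mathbf W$. In the same way, since $f=\omega Z$,
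\[
\langle f\rangle=f(\mathbf W)+O(\delta^2e^{-\ell\xi}).
\]

Now average \eqref{lag}. The only flux term that is not exact is
\[
pw\big|_0^{\psi_*}=\langle p\rangle A'+O(\delta\osc p).
\]
We obtain
\[
\mathbf W'=\frac{A'}{\psi_*}(1,p(\mathbf W),0,0)+Df(\mathbf W)(0,0,q_0,-1)+\mathcal R .
\]
The first two components of $\mathcal R$ are $O(\delta\osc p+\delta^2|A'|)$, and the last two are $O(\delta^2De^{-\ell\xi})$.

System \eqref{q1d} is the same equation for a vector $\mathbf W_A$, with $\mathcal R=0$ and with $\psi_*$ replaced by its mass flux $\rho_Au_AA=\psi_*+O(\delta^2)$. Put
\[
z=|\mathbf W-\mathbf W_A|+e^{\ell\xi/2}|\langle Z\rangle-Z_A| .
\]
Then $z(0)\le C\delta^2$. We have $\omega\ge3\ell$ and $\langle Z\rangle\le Ce^{-\ell\xi}$. So, as long as $z$ is small,
\[
z'\le C\big(|A'|+De^{-\ell Dx/2}\big)(z+\delta^2)+C\delta\osc p .
\]
The coefficient has a bounded integral, and $\int_0^\infty\osc p\,dx\le C\delta$ by \eqref{final}. Gronwall's lemma gives $z\le C\delta^2$. In particular $\mathbf W_A$ stays near $\cK$, so it exists for all $x$.
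\end{proof}

\section{Sharpness of the hypotheses}\label{s5}
\begin{proof}[Proof of Theorem \ref{thm-sharp}\textup{(i)}]
\emph{1. The profile.} There are Cantor sets of positive reals that are linearly independent over $\mathbb Q$ \cite[Chapter 5]{Ru}. After scaling, take one such set $\mathcal C\subset(0,1]$ with $1\in\mathcal C$. Let $\nu$ be a positive measure on $\mathcal C$ of mass $m$ and without atoms. Fix $\bar p_0$, a constant density $\bar\rho_0$, and $I_0>2\gamma\bar p_0$. Put
\[
I(t)=I_0e^{2\nu([0,t])}\quad(0\le t<1),\qquad I(t)=I_+:=\frac{1+r}{1-r}\,I(1-)\quad(t>1).
\]
This determines a nondecreasing Mach number $M(t)>\sqrt2$. Define $y$ by $dy=dt/\sqrt{M^2-1}$, so that $dt=d\psi/\lambda$. The change of variable is bi-Lipschitz, and $\nu$ is singular. Hence $\cN=m+\arctan r$.

\emph{2. Linearization.} Suppose that weak solutions $U^\delta$ satisfy \eqref{main} for a sequence $\delta\to0$. They have $Z=0$. In Lagrangian coordinates, a subsequence of $(U^\delta-\bar U)/\delta$ converges weakly-$*$ in $L^\infty$ to a solution of the linearization of \eqref{lag} with zero initial data. The first, third and fourth linearized equations show that its $S$- and $B$-components vanish. By \eqref{chi}, its $V$-components, which we again call $(w,p)$, satisfy
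\[
Iw_x+p_t=0,\qquad p_x+Iw_t=0,\qquad w(x,0)=\mathbf 1_{\{x>0\}},
\]
and vanish for $x<0$. By lower semicontinuity, $\TV p(x,\cdot)\le C$ for almost every $x$. For $t>1$ the function $p=I_+w$ depends only on $x-t$. So $p(\cdot,1)$ and $w(\cdot,1)$ have finite variation on $\mathbb R$.

For $t<1$ consider the distributions in $x$
\[
\mathsf A(t)=\partial_x(p+Iw)/\sqrt I,\qquad\mathsf B(t)=\partial_x(p-Iw)/\sqrt I .
\]
They satisfy $d_t\mathsf A+\mathsf A_x\,dt=-\mathsf B\,d\nu$ and $d_t\mathsf B-\mathsf B_x\,dt=-\mathsf A\,d\nu$, as one checks after mollifying in $x$. Their limits at $t=1$ are finite measures with $\mathsf B(1)=r\mathsf A(1)$. Integrating from $t=1$ gives a Volterra system. So $\mathsf A(t),\mathsf B(t)$ are finite measures, with masses bounded uniformly in $t$. Let $\mathsf T_a$ be translation by $a$ in $x$, and $\mathsf D$ the Dirac mass at $x=0$. Then
\begin{equation}\label{scat}
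\begin{aligned}
\mathsf A(t)&=\mathsf T_t\big(\mathsf B(0)+2\sqrt{I_0}\,\mathsf D\big)-\int_0^t\mathsf T_{t-t'}\mathsf B(t')\,d\nu(t'),\\
\mathsf B(t)&=r\,\mathsf T_{1-t}\mathsf A(1)+\int_t^1\mathsf T_{t'-t}\mathsf A(t')\,d\nu(t').
\end{aligned}
\end{equation}

\emph{3. There is no cancellation.} Since $\nu$ has no atoms, $\sup_t\int e^{-\Lambda|t-t'|}d\nu(t')\to0$ as $\Lambda\to\infty$. So, for large $\Lambda$, one round of \eqref{scat} is a contraction in the norm $\sup_t\int e^{-\Lambda x}d|\cdot|$. The solution is therefore the sum of its Neumann series.

Each term of the series describes rays that are reflected $i$ times at $t=1$, towards the wall at $t_1,\dots,t_j$, away from the wall at $t_1',\dots,t_k'$, and possibly at the wall itself. The term is $(-1)^k$ times a positive measure. This measure is the image of a multiple of $\nu^{\otimes(j+k)}$, restricted to a subset, under
\[
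x=\pm t+2\big(i+t_1+\dots+t_j-t_1'-\dots-t_k'\big),
\]
with $+$ for $\mathsf A(t)$ and $-$ for $\mathsf B(t)$. Almost everywhere the points $t_a,t_b'$ are distinct and different from $1$. By the independence of $\mathcal C$, the value of $x$ then determines $k$. So the positive and the negative terms are carried by disjoint Borel sets. It follows that $|\mathsf A(t)|,|\mathsf B(t)|$ solve \eqref{scat} with the minus sign replaced by a plus sign.

\emph{4. The contradiction.} The masses $a(t),b(t)$ of these two measures are bounded and nonnegative, and
\[
da=b\,d\nu,\qquad db=-a\,d\nu,\qquad b(1)=ra(1),\qquad a(0)=b(0)+2\sqrt{I_0}.
\]
Hence $(a,b)$ is a positive multiple of $(\cos\vartheta,\sin\vartheta)$, where $\vartheta(t)=\arctan r+\nu([t,1])$ is continuous. Since $a\ge0$, we have $\vartheta\le\pi/2$ throughout. Since $a(0)>b(0)$, we get $m+\arctan r=\vartheta(0)<\pi/4$. This contradicts the assumption.
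\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}\textup{(ii)}]
Suppose that such a solution exists. On almost every streamline, \eqref{lag} gives $Z\to0$ as $x\to\infty$, $B+q_0Z=B_0+q_0Z_0$, and $S_x\ge-q_0Z_x/T$. The potential temperature $T_*=T(\bar p_0/p)^{(\gamma-1)/\gamma}$ is a constant multiple of $e^{S/c_p}$. Therefore $c_p\partial_xT_*\ge-(1-C\epsilon)q_0Z_x$, and
\[
\liminf_{x\to\infty}c_pT\ge c_p\bar T_0+q_0\bar Z_0-C\epsilon .
\]
The conservation of $B+q_0Z$ then gives $\limsup u^2\le\bar u_0^2+C\epsilon$. On the other hand,
\[
\liminf_{x\to\infty}c^2\ge\bar c_0^2+(\gamma-1)q_0\bar Z_0-C\epsilon .
\]
For small $\epsilon$ this contradicts $u>c$ on a set of streamlines of positive measure.
\end{proof}

\end{document}
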